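\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}{Fact}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the scaling limit of the complex mobility]{A short proof of the scaling limit of the complex mobility matrix for the random conductance model on $\bbT^d_N$}
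\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faggionato and Salvi proved by 2-scale convergence that the complex mobility matrix of a random walk on the torus $\bbT^d_N$ has an almost sure deterministic limit, when the conductances are stationary, ergodic, of finite range and square integrable. We give a short proof of their theorem. It uses the ergodic theorem and the bound $1/\omega$ on the resolvent at frequency $\omega$, and no compactness argument. Written on bonds instead of sites, the same proof shows that the limit exists as soon as the conductances have finite mean.
\end{abstract}

\maketitle

\section{Introduction}

A conducting medium driven by a weak field $\lambda\cos(\omega t)v$ carries a current which, to first order in $\lambda$, has the form $\lambda\,\Re(\rme^{i\omega t}\sigma(\omega)v)$. The matrix $\sigma(\omega)$ is the complex mobility, or AC conductivity. Its dependence on the frequency in disordered solids has been much studied in physics (cf.~\cite{Dyre}). For a random walk among conductances on the torus $\bbT^d_N=\bbZ^d/N\bbZ^d$, Faggionato and Silvestri \cite{FSi} expressed this matrix through the solution $\theta_N$ of the equation $(i\omega-\cL_N)\theta_N=\gamma_N$, where $\cL_N$ is the generator of the walk and $\gamma_N$ is its local drift.

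\smallskip

Faggionato and Salvi \cite{FSa} then proved that the matrix converges almost surely as $N\to+\infty$, when the conductances are obtained by periodizing a stationary ergodic field with finite second moment. They bound $\theta_N$ and its gradient, extract 2-scale limit points, derive equations for these, identify their spatial averages, and finally control the boundary. We know of no other proof in this generality. For i.i.d.~uniformly elliptic conductances the result can also be deduced from Caputo and Ioffe \cite[Section~4.4]{CI}, who show that the spectral measures of the local drift converge. The limit at $\omega=0$, studied under ellipticity in \cite{CI,O}, is a different problem and is not considered here.

\smallskip

We give a direct proof of the theorem of \cite{FSa}. Since $\|(i\omega-\cL_N)^{-1}\|\le 1/\omega$ for every $N$, there is no need to study $\theta_N$: it is enough to exhibit an approximate solution. We take a \emph{bounded} function $g$ of the environment that almost solves the infinite-volume equation, and we use $x\mapsto g(\tau_x\xi)$ on the torus. Such functions exist by a one-line computation (Lemma~\ref{lem_core}). Because $g$ is bounded, the error made at the boundary is controlled by the conductances alone, and it vanishes by the ergodic theorem (Lemma~\ref{lem_torus}).

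The method also removes the second moment assumption, whose weakening is raised in \cite[Remark~4.13]{FSa}. In Theorem~\ref{teo2} we obtain the limit for conductances with finite mean.

\smallskip

The tools are classical. Deducing the convergence of resolvents from the convergence of operators on a core is the Trotter--Kato scheme (cf.~\cite[Theorem~VIII.25]{RS} and \cite{IK}), which was applied to large finite graphs by Bordenave and Lelarge \cite{BL}. Testing an equation against the sign of its solution is the idea behind Kato's inequality \cite{K72}. Essential self-adjointness results for stationary operators with unbounded coefficients appear in \cite[Proposition~2.2]{Bo} and \cite[Proposition~3]{T}. The passage from sites to bonds is the commutation formula of \cite{De}. Our contribution is to see that these ideas suffice for the present problem. None of the results just quoted, and no lemma of \cite{FSa}, is used in the proofs.

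\medskip

{\bf Outline of the paper}. Section~\ref{sec_model} contains the model and the statements. The two lemmas are proved in Section~\ref{sec_prel}, and the theorem of \cite{FSa} is deduced from them in Section~\ref{sec_proof}. Section~\ref{sec_mean} treats conductances with finite mean and is not needed for the main result.

\section{Model and main result}\label{sec_model}

The setting is that of \cite{FSa}. Let $\cN\subset\bbZ^d\setminus\{0\}$ be a finite symmetric set generating $\bbZ^d$. Fix a partition $\cN=\cN_*\sqcup(-\cN_*)$ and put $r:=\max_{z\in\cN}\|z\|_\infty$. The nearest-neighbour model corresponds to $\cN_*=\{e_1,\dots,e_d\}$.

Let $(\tau_x)_{x\in\bbZ^d}$ be a measurable action of $\bbZ^d$ on a probability space $(\Omega,\cF,\bbP)$, with $\bbP$ stationary and ergodic. The conductances are random variables $c_{x,y}=c_{y,x}$, positive if $y-x\in\cN$ and zero otherwise, such that $c_{x+z,y+z}(\xi)=c_{x,y}(\tau_z\xi)$ for all $x,y,z\in\bbZ^d$ and $\xi\in\Omega$. We abbreviate
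\[
c_z:=c_{0,z}\,,\qquad \nabla_zf:=f\circ\tau_z-f\,,
\]
and we note that $c_z\circ\tau_{-z}=c_{-z}$. We always assume that $\bbE[c_z]<+\infty$.

All $L^2$ spaces are complex, with scalar products antilinear in the first argument. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for $L^2(\bbP)$. We write $\la\cdot,\cdot\ra_N$ and $\|\cdot\|_N$ for $L^2(\mfm_N)$, where $\mfm_N$ is the uniform probability on $\bbT^d_N$.

\smallskip

For $N>2r$ we identify $\bbT^d_N$ with $\Lambda_N:=[0,N)^d\cap\bbZ^d$. Given $\xi$, the periodized rate $c_{N,z}(x)$ of the jump from $x\in\bbT^d_N$ to $x+z$ is defined by
\begin{equation}\label{period}
c_{N,z}(x):=c_{x,x+z}(\xi)\,,\qquad c_{N,-z}(x):=c_{N,z}(x-z)\qquad (x\in\Lambda_N,\ z\in\cN_*)\,.
\end{equation}
Arguments of functions on the torus are always taken modulo $N$, and their dependence on $\xi$ is not displayed. The generator and the local drift of the walk are
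\[
\cL_Nf(x):=\sum_{z\in\cN}c_{N,z}(x)\big(f(x+z)-f(x)\big)\,,\qquad
\gamma_{N,k}:=\sum_{z\in\cN}c_{N,z}\,z_k\quad(1\le k\le d)\,.
\]
The operator $\cL_N$ is self-adjoint on $L^2(\mfm_N)$. Given $\omega>0$ and $v\in\bbR^d$, perturb the walk by multiplying $c_{N,z}(x)$ by $\exp\{\lambda\cos(\omega t)\,z\cdot v\}$, and let $V^\lambda(t)$ be its mean instantaneous velocity in the time-periodic steady state. The complex mobility matrix $\sigma^\xi_N(\omega)$ is defined by $\partial_{\lambda=0}V^\lambda(t)=\Re(\rme^{i\omega t}\sigma^\xi_N(\omega)v)$. As in \cite{FSa}, we start from the following formula.

\begin{Fact}[{\cite[Theorem~5.3]{FSi}}]
For $j,k\in\{1,\dots,d\}$,
\begin{equation}\label{sigmaN}
\sigma^\xi_N(\omega)_{j,k}=\sum_{z\in\cN}\mfm_N[c_{N,z}]\,z_jz_k-2\la\gamma_{N,j},(i\omega-\cL_N)^{-1}\gamma_{N,k}\ra_N\,.
\end{equation}
\end{Fact}

In infinite volume we set $\gamma_k:=\sum_{z\in\cN}c_zz_k$ and
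\[
\cE(f,g):=\frac12\sum_{z\in\cN}\bbE\big[c_z\,\overline{\nabla_zf}\;\nabla_zg\big]\,,\qquad
\cD(\cE):=\{f\in L^2(\bbP):\cE(f,f)<+\infty\}\,.
\]
This form is densely defined, since its domain contains the space $\cB$ of bounded measurable functions on $\Omega$. It is closed, by Fatou's lemma along a.s.~convergent subsequences. Let $\bbL$ be the associated nonpositive self-adjoint operator (cf.~\cite[Section~VI.2]{K}). Thus $g\in\cD(\bbL)$ and $\bbL g=h$ if and only if
\begin{equation}\label{defL}
g\in\cD(\cE)\qquad\text{and}\qquad\cE(f,g)=-\la f,h\ra\quad\forall f\in\cD(\cE)\,.
\end{equation}
This is the operator $\bbL$ of \cite{FSa}. It commutes with complex conjugation.

\begin{Theorem}[{\cite[Theorems~2.3 and~2.7]{FSa}}]\label{teo1}
Suppose that $\bbE[c_z^2]<+\infty$ for all $z\in\cN$. Then, for $\bbP$--a.a.~$\xi$ and all $\omega>0$,
\[
\lim_{N\to+\infty}\sigma^\xi_N(\omega)=\sigma(\omega)\,,
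\]
where $\sigma(\omega)$ is the symmetric matrix with entries
\begin{align}
\sigma(\omega)_{j,k}
&=\sum_{z\in\cN}\bbE[c_z]\,z_jz_k-2\la\gamma_j,(i\omega-\bbL)^{-1}\gamma_k\ra\label{sigma1}\\
&=\sum_{z\in\cN}\bbE[c_z]\,z_jz_k-2\int_0^{+\infty}\la\gamma_j,\rme^{-(i\omega-\bbL)s}\gamma_k\ra\,\rmd s\,.\label{sigma2}
\end{align}
\end{Theorem}

As in \cite{FSa}, the integral is the limit of $\int_0^S$ as $S\to+\infty$. The separability of $L^2(\bbP)$, which is assumed there, is not needed.

\subsection{Extension to conductances with finite mean}\label{sec_ext}
Without a second moment $\gamma_k$ need not belong to $L^2(\bbP)$, so the limit has to be written differently. Let $L^2(\nu)$ be the Hilbert space of families $F=(F_z)_{z\in\cN_*}$ of functions on $\Omega$, with scalar product
\[
\la F,G\ra_\nu:=\sum_{z\in\cN_*}\bbE\big[c_z\overline{F_z}\,G_z\big]\,.
\]
It contains the constant families $u_k:=(z_k)_{z\in\cN_*}$. Define $D:\cD(\cE)\to L^2(\nu)$ by $Df:=(\nabla_zf)_{z\in\cN_*}$. Since $\|Df\|_\nu^2=\cE(f,f)$, the operator $D$ is closed and densely defined. By von Neumann's theorem \cite[Theorem~V.3.24]{K}, $\bbK:=DD^*$ is therefore self-adjoint and nonnegative.

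\begin{Theorem}\label{teo2}
Suppose only that $\bbE[c_z]<+\infty$ for all $z\in\cN$. Then, for $\bbP$--a.a.~$\xi$, all $\omega>0$ and all $j,k\in\{1,\dots,d\}$,
\begin{equation}\label{sigma3}
\lim_{N\to+\infty}\sigma^\xi_N(\omega)_{j,k}=2i\omega\,\la u_j,(i\omega+\bbK)^{-1}u_k\ra_\nu\,.
\end{equation}
\end{Theorem}

\section{Preliminary results}\label{sec_prel}

In this section and in the next one we assume that $\bbE[c_z^2]<+\infty$ for all $z\in\cN$.

\subsection{Approximate solutions in infinite volume}
Let $\phi_z\in L^2(\bbP)$, $z\in\cN$, satisfy $\phi_z\circ\tau_{-z}=-\phi_{-z}$. By stationarity $\bbE[\phi_z\,(f\circ\tau_z)]=-\bbE[\phi_{-z}f]$ for $f\in L^2(\bbP)$, whence the integration by parts formula
\begin{equation}\label{parts}
\frac12\sum_{z\in\cN}\bbE[\phi_z\nabla_zf]=-\bbE\Big[f\sum_{z\in\cN}\phi_z\Big]\qquad\forall f\in L^2(\bbP)\,.
\end{equation}
It applies to $\phi_z=c_zz_k$, and to $\phi_z=c_z\nabla_zg$ with $g\in\cB$. By \eqref{defL}, the second choice shows that $\cB\subset\cD(\bbL)$ and
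\begin{equation}\label{Lg}
\bbL g=\sum_{z\in\cN}c_z\nabla_zg\qquad\forall g\in\cB\,.
\end{equation}
We always take this version of $\bbL g$.

\begin{Lemma}\label{lem_core}
For every $\omega>0$, the space $(i\omega-\bbL)\cB$ is dense in $L^2(\bbP)$.
\end{Lemma}

\begin{proof}
The operator $(i\omega-\bbL)(1-\bbL)^{-1}$ is bounded with bounded inverse, so it is enough to show that $(1-\bbL)\cB$ is dense. Let $h\in L^2(\bbP)$ be orthogonal to this space. Taking real and imaginary parts, we may assume that $h$ is real. Choose $g:=\sgn h\in\cB$. Then $\nabla_zg\,\nabla_zh\ge0$, and \eqref{parts} and \eqref{Lg} give
\[
0=\bbE[h\,(g-\bbL g)]=\bbE[\,|h|\,]+\frac12\sum_{z\in\cN}\bbE[c_z\nabla_zg\,\nabla_zh]\ge\bbE[\,|h|\,]\,.
\]
Hence $h=0$.
\end{proof}

\subsection{From the environment to the torus}
Given $\xi$ and a function $f$ on $\Omega$, define a function $[f]_N$ on $\bbT^d_N$ by
\[
[f]_N(x):=f(\tau_x\xi)\,,\qquad x\in\Lambda_N\,.
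\]
Let $B_N:=\Lambda_N\setminus[2r,N-2r)^d$ be the boundary layer. For every $f\in L^1(\bbP)$, almost surely,
\begin{equation}\label{erg}
\mfm_N\big[\,[f]_N\big]\to\bbE[f]\,,\qquad\mfm_N\big[\one_{B_N}[f]_N\big]\to0\,.
\end{equation}
The first limit is the multiparameter pointwise ergodic theorem (cf.~\cite[Section~6.2]{Kr}). The second follows from the first, because $\Lambda_N\setminus B_N$ is the translate of $\Lambda_{N-4r}$ by a fixed vector.

By \eqref{period}, for $z\in\cN_*$ we have $c_{N,z}=[c_z]_N$, and $c_{N,-z}$ is a translate of $c_{N,z}$ on the torus. As $c_z$ and $c_{-z}$ have the same law, \eqref{erg} gives, almost surely and for all $z\in\cN$,
\begin{equation}\label{moments}
\mfm_N[c_{N,z}]\to\bbE[c_z]\,,\qquad\mfm_N[c_{N,z}^2]\to\bbE[c_z^2]\,.
\end{equation}

\begin{Lemma}\label{lem_torus}
Let $g\in\cB$ and $k\in\{1,\dots,d\}$. Then, almost surely,
\[
\big\|\gamma_{N,k}-[\gamma_k]_N\big\|_N\to0\,,\qquad\big\|\cL_N[g]_N-[\bbL g]_N\big\|_N\to0\,.
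\]
\end{Lemma}

\begin{proof}
If $x\in\Lambda_N\setminus B_N$ and $z\in\cN$, then $x+z$ lies in $\Lambda_N$ without reduction modulo $N$, and $c_{N,z}(x)=[c_z]_N(x)$. Hence both differences vanish outside $B_N$. Since $g$ is bounded, both are bounded in modulus by
\[
C\,\one_{B_N}\sum_{z\in\cN}\big(c_{N,z}+[c_z]_N\big)\,,
\]
with $C$ independent of $N$. Now $\|\one_{B_N}[c_z]_N\|_N\to0$ by \eqref{erg}. Moreover, by \eqref{erg} and \eqref{moments},
\[
\|\one_{B_N}c_{N,z}\|_N^2=\mfm_N[c_{N,z}^2]-\mfm_N\big[(1-\one_{B_N})[c_z^2]_N\big]\to\bbE[c_z^2]-\bbE[c_z^2]=0\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{teo1}}\label{sec_proof}

Fix $\omega>0$ and $j,k$. By self-adjointness, $R_N:=(i\omega-\cL_N)^{-1}$ and $R:=(i\omega-\bbL)^{-1}$ have norm at most $1/\omega$. The first term in \eqref{sigmaN} converges to the first term in \eqref{sigma1} by \eqref{moments}. To treat the second term, take $g\in\cB$ and consider the residuals
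\[
\rho:=\gamma_k-(i\omega-\bbL)g\,,\qquad\rho_N:=\gamma_{N,k}-(i\omega-\cL_N)[g]_N\,.
\]
Then $R\gamma_k=g+R\rho$ and $R_N\gamma_{N,k}=[g]_N+R_N\rho_N$. Lemma~\ref{lem_torus} gives $\|\gamma_{N,j}-[\gamma_j]_N\|_N\to0$ and $\|\rho_N-[\rho]_N\|_N\to0$. Hence, by \eqref{erg}, almost surely
\[
\la\gamma_{N,j},[g]_N\ra_N\to\la\gamma_j,g\ra\,,\qquad\|\gamma_{N,j}\|_N\to\|\gamma_j\|\,,\qquad\|\rho_N\|_N\to\|\rho\|\,,
\]
and therefore
\begin{equation}\label{key}
\limsup_{N\to+\infty}\big|\la\gamma_{N,j},R_N\gamma_{N,k}\ra_N-\la\gamma_j,R\gamma_k\ra\big|\le\frac2\omega\,\|\gamma_j\|\,\|\rho\|\,.
\end{equation}
By Lemma~\ref{lem_core} there is a sequence of functions $g\in\cB$ along which $\|\rho\|\to0$. So the left side of \eqref{key} vanishes almost surely, and $\sigma_N^\xi(\omega)$ converges to the matrix \eqref{sigma1}.

\smallskip

The null set can be chosen independently of $\omega$. Indeed, by the resolvent identity,
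\[
\big|\sigma^\xi_N(\omega)_{j,k}-\sigma^\xi_N(\omega')_{j,k}\big|\le\frac{2|\omega-\omega'|}{\omega\omega'}\,\|\gamma_{N,j}\|_N\|\gamma_{N,k}\|_N\,,
\]
and similarly for $\sigma$. The norms on the right are a.s.~bounded in $N$, so convergence at all rational frequencies implies convergence at all frequencies.

\smallskip

It remains to check \eqref{sigma2} and the symmetry. If $\bbL f=0$, then $\cE(f,f)=0$, so that $c_z\nabla_zf=0$ a.s., and \eqref{parts} with $\phi_z=c_zz_k$ gives $\bbE[f\gamma_k]=0$. Thus $\gamma_k$ is orthogonal to $\ker\bbL$, and $\rme^{S\bbL}\gamma_k\to0$ as $S\to+\infty$ by the spectral theorem. Consequently
\[
\int_0^S\rme^{-(i\omega-\bbL)s}\gamma_k\,\rmd s=R\big(\gamma_k-\rme^{-i\omega S}\rme^{S\bbL}\gamma_k\big)\to R\gamma_k\qquad\text{in }L^2(\bbP)\,,
\]
which proves \eqref{sigma2}. Finally, $\la\gamma_j,\rme^{s\bbL}\gamma_k\ra$ is real and $\rme^{s\bbL}$ is self-adjoint, so \eqref{sigma2} is symmetric in $j,k$. \qed

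\section{Proof of Theorem~\ref{teo2}}\label{sec_mean}

We now assume only that $\bbE[c_z]<+\infty$, and we repeat the argument on bonds. In this section $z$ ranges over $\cN_*$.

For families $F=(F_z)$ of functions on $\bbT^d_N$ set $\la F,G\ra_{\nu_N}:=\sum_z\mfm_N[c_{N,z}\overline{F_z}G_z]$. The gradient $(D_Nf)_z(x):=f(x+z)-f(x)$ has adjoint
\begin{equation}\label{adjN}
D_N^*F(x)=\sum_z\big((c_{N,z}F_z)(x-z)-(c_{N,z}F_z)(x)\big)\,.
\end{equation}
Hence $D_N^*D_N=-\cL_N$ and $D_N^*u_k=-\gamma_{N,k}$. Put $\bbK_N:=D_ND_N^*$. Multiplying by $i\omega+\bbK_N$, one checks that
\[
i\omega\,(i\omega+\bbK_N)^{-1}=1-D_N(i\omega+D_N^*D_N)^{-1}D_N^*\,.
\]
The first term in \eqref{sigmaN} equals $2\la u_j,u_k\ra_{\nu_N}$, so \eqref{sigmaN} becomes
\begin{equation}\label{sigmaNbond}
\sigma_N^\xi(\omega)_{j,k}=2i\omega\,\la u_j,(i\omega+\bbK_N)^{-1}u_k\ra_{\nu_N}\,.
\end{equation}

In infinite volume set $\delta F:=\sum_z\nabla_{-z}(c_zF_z)$. By stationarity,
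\begin{equation}\label{parts2}
\sum_z\bbE[c_zF_z\nabla_zf]=\bbE[f\,\delta F]
\end{equation}
if all the $c_zF_z$ are integrable and $f$ is bounded, and also if all the $c_zF_z$ are bounded and $f$ is integrable. Let $\cC$ be the space of measurable families $F$ such that every $(1+c_z)F_z$ is bounded. For $F\in\cC$, \eqref{parts2} shows that $F\in\cD(D^*)$ and $D^*F=\delta F\in\cB$. Hence $F\in\cD(\bbK)$, and $\bbK F=D\delta F$ is bounded.

\begin{Lemma}\label{lem_core2}
For every $\omega>0$, the space $(i\omega+\bbK)\cC$ is dense in $L^2(\nu)$.
\end{Lemma}

\begin{proof}
As in Lemma~\ref{lem_core}, it is enough to show that a real $G\in L^2(\nu)$ orthogonal to $(1+\bbK)\cC$ vanishes. By the Cauchy--Schwarz inequality $c_zG_z\in L^1(\bbP)$, so $h:=\delta G\in L^1(\bbP)$. For $F\in\cC$, two applications of \eqref{parts2} give
\[
0=\la G,F+D\delta F\ra_\nu=\la G,F\ra_\nu+\bbE[h\,\delta F]=\sum_z\bbE\big[c_zF_z(G_z+\nabla_zh)\big]\,.
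\]
The choice $F_z:=\sgn(G_z+\nabla_zh)/(1+c_z)$ yields $G_z=-\nabla_zh$ a.s. Applying \eqref{parts2} to $G$ and $g:=\sgn h$, we get
\[
\bbE[\,|h|\,]=\bbE[g\,\delta G]=-\sum_z\bbE[c_z\nabla_zh\,\nabla_zg]\le0\,.
\]
Hence $h=0$ and $G=0$.
\end{proof}

We can now conclude. Write $[F]_N:=([F_z]_N)$ and recall that $c_{N,z}=[c_z]_N$ for $z\in\cN_*$. By \eqref{erg}, $\la[F]_N,[G]_N\ra_{\nu_N}\to\la F,G\ra_\nu$ a.s.~for all $F,G\in L^2(\nu)$.

Let $F\in\cC$. By \eqref{adjN}, the function $D_N^*[F]_N$ is bounded uniformly in $N$, and it equals $[\delta F]_N$ on $[r,N-r)^d$. Therefore $\bbK_N[F]_N-[\bbK F]_N$ is bounded uniformly in $N$ and vanishes outside $B_N$. It follows from \eqref{erg} that, almost surely,
\[
\big\|\bbK_N[F]_N-[\bbK F]_N\big\|_{\nu_N}^2\le C\sum_z\mfm_N\big[\one_{B_N}[c_z]_N\big]\to0\,.
\]
So the residuals $\rho:=u_k-(i\omega+\bbK)F$ and $\rho_N:=u_k-(i\omega+\bbK_N)[F]_N$ satisfy $\|\rho_N\|_{\nu_N}\to\|\rho\|_\nu$ a.s. Arguing as for \eqref{key}, we deduce from \eqref{sigmaNbond} that
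\[
\limsup_{N\to+\infty}\big|\sigma_N^\xi(\omega)_{j,k}-2i\omega\,\la u_j,(i\omega+\bbK)^{-1}u_k\ra_\nu\big|\le4\,\|u_j\|_\nu\|\rho\|_\nu\qquad\text{a.s.}
\]
By Lemma~\ref{lem_core2} the right side tends to zero along a sequence in $\cC$, which proves \eqref{sigma3} for fixed $\omega$. Since $\|u_j\|_{\nu_N}$ and $\|u_k\|_{\nu_N}$ are a.s.~bounded in $N$, the resolvent identity extends the convergence from rational frequencies to all frequencies, as in Section~\ref{sec_proof}. \qed

\end{document}
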